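\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cS}{\mathcal{S}}
\begin{document}
\title{\bf Many-body entropy for a consistent non-extensive thermodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{abstract}
Given the thermodynamically consistent non-extensive distributions for bosons and fermions, we derive them from a maximum entropy principle for the many-body density matrix, with the ordinary hamiltonian and ordinary averages. The entropy that we construct is strictly concave, additive, strongly subadditive and independent of the one-particle basis. It exists for bosons when $q\geq1$ and for fermions when $1/2\leq q<2$. We prove that no such entropy exists for bosons when $q<1$, or for fermions when $q<1/2$ or $q>2$. Every entropy with these properties has the factorized density matrix of Ubriaco as its only equilibrium state. For fermions the construction extends the statistics to interacting systems, with a unique equilibrium state in finite volume and a thermodynamic limit for the pressure.
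\end{abstract}
{\it Keywords:}\\
Non-extensive thermodynamics\\
Density matrix\\
Entropy functions\\
Strong subadditivity.

\section{Introduction}
The Bose and Fermi distributions of non-extensive thermodynamics \cite{T} were first obtained in a factorization approximation \cite{BDG}. Their $q$-th powers satisfy the usual thermodynamic relations \cite{CMP,CW,MMD}, and in that form they are applied to proton-proton collisions \cite{CW}, neutron stars \cite{MDMC} and dark matter freeze-out \cite{G}. They maximize a function of the mean occupation numbers. This function is not the Tsallis entropy of the many-body state, whose maximization gives different distributions \cite{Ha,PB}. Ubriaco \cite{U} found a factorized density matrix with the required occupation numbers by imposing a commutation relation on it. However, the associated hamiltonian depends on the temperature and the chemical potential, and the von Neumann entropy of that state is not the entropy of \cite{CMP}. To our knowledge, no many-body entropy has been found from which these distributions follow.

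Here we construct such an entropy, and we determine the values of $q$ for which one exists, with the exception of the single fermionic value $q=2$. The construction combines two known objects. One is a trace function of the one-body density matrix, of the kind studied in \cite{GR}; a sufficient condition for its strong subadditivity was given in \cite{AHP,FG}. The other is the relative entropy of non-Gaussianity, or nonfreeness \cite{GM,GPB}. The first object has infinitely many maximizers at fixed occupation numbers. Subtracting the second selects one of them, and the problem is to do this without losing concavity or strong subadditivity.

Section \ref{DM} states the requirements and the results, and shows that the density matrix of \cite{U} is the only possible one. The bosonic and fermionic entropies are constructed in Section \ref{S}, and Section \ref{R} proves that the other values of $q$ are excluded. Section \ref{I} treats the second law and interacting fermions, and we conclude in Section \ref{C}.

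\section{Density Matrix}\label{DM}
Let $q>0$, and let the upper signs refer to fermions and the lower signs to bosons. With $x_k=\beta(\epsilon_k-\mu)$, the distributions that we want to derive are
\begin{equation}
\langle \hat n_k\rangle=\nu(x_k),\qquad \nu(x)=\frac{1}{(\rho(x)\pm1)^q},\qquad \rho(x)=\left(1+(q-1)x\right)^{\frac{1}{q-1}}, \label{nu}
\end{equation}
where $x>0$ for bosons. When $1+(q-1)x\leq0$ we use the standard cut-off, $\rho=0$ for $q>1$ and $\rho=\infty$ for $q<1$. This is the formula of \cite{U}. It agrees with \cite{CMP,MMD} for $x>0$, while those papers use another prescription for $x<0$.

Let $I=(0,1)$ for fermions and $I=(0,\infty)$ for bosons. The inverse of $\nu$ on $I$ and its derivative are
\begin{equation}
\xi(n)=\frac{(n^{-1/q}\mp1)^{q-1}-1}{q-1},\qquad -\xi'(n)=\frac1q\,n^{\frac1q-2}\left(1\mp n^{1/q}\right)^{q-2}>0. \label{xi}
\end{equation}
The entropy per mode of \cite{CMP,CW} is the strictly concave function
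\begin{equation}
s_q(n)=\int_0^n\xi(m)\,dm=\frac{\pm\left[1-(1\mp n^{1/q})^q\right]-n}{q-1},
\end{equation}
which for $q\to1$ becomes $s_1(n)=-n\ln n\mp(1\mp n)\ln(1\mp n)$. The maximum
\begin{equation}
\psi(x)=\max_{n\in\bar I}\,[s_q(n)-xn]
\end{equation}
is attained only at $n=\nu(x)$, also in the cut-off region, and $\psi'=-\nu$.

We work on the Fock space over a one-particle space of finite dimension $M$, with annihilation operators $\phi_k$, $\hat n_k=\phi_k^\dagger\phi_k$ and $\hat N=\sum_k\hat n_k$. A state is a density matrix $\hat\rho$ that commutes with $\hat N$ and has finite $\langle\hat N\rangle$, where $\langle A\rangle=\Tr\hat\rho A$. Its one-body density matrix is $\gamma_{jk}=\langle\phi_k^\dagger\phi_j\rangle$, and $\tr$ denotes the one-particle trace. The quasi-free state with one-body density matrix $\gamma$ is
\begin{equation}
\hat\omega_\gamma=\prod_k(1\mp n_k)^{\pm1}\left(\frac{n_k}{1\mp n_k}\right)^{\hat n_k}, \label{omega}
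\end{equation}
written in a basis where $\gamma$ is diagonal with eigenvalues $n_k$, and understood as a limit at the end points of $I$. For $n_k=\nu(x_k)$ it is the density matrix of \cite{U},
\begin{equation}
\hat\rho_{\rm eq}=\frac1Z\prod_k r(x_k)^{\hat n_k},\qquad r(x)=\frac{1}{(\rho(x)\pm1)^q\mp1}. \label{eq}
\end{equation}

By an entropy we mean a real function $\cS$ on the states of all these Fock spaces. An equilibrium state is a maximizer of $\cS(\hat\rho)-\beta\langle\hat H-\mu\hat N\rangle$. We call $\cS$ {\it admissible} if it satisfies the following conditions.
\begin{enumerate}
\item[(i)] It is invariant under unitary maps of the one-particle space.
\item[(ii)] It is additive, $\cS(\hat\rho_1\otimes\hat\rho_2)=\cS(\hat\rho_1)+\cS(\hat\rho_2)$.
\item[(iii)] It is strongly subadditive: for the reduced states on any three orthogonal groups of modes, $\cS(\hat\rho_{123})+\cS(\hat\rho_2)\leq\cS(\hat\rho_{12})+\cS(\hat\rho_{23})$. An empty group 2 gives ordinary subadditivity.
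\item[(iv)] It is strictly concave.
\item[(v)] For every $\hat H=\sum_k\epsilon_k\hat n_k$, $\beta>0$ and $\mu$ (with $\mu<\min_k\epsilon_k$ for bosons) there is an equilibrium state obeying Eq.~(\ref{nu}).
\end{enumerate}
Conditions (i)--(iv) are properties of the von Neumann entropy $S(\hat\rho)=-\Tr\hat\rho\ln\hat\rho$, which is admissible for $q=1$. For $q\neq1$ we will prove three statements.
\begin{enumerate}
\item[(A)] {\it For every admissible entropy and every free hamiltonian, $\hat\rho_{\rm eq}$ is the only equilibrium state. Its entropy is $\sum_ks_q(\nu(x_k))$, up to a constant per mode.}
\item[(B)] {\it An admissible entropy, with that constant equal to zero, exists for bosons if $q>1$ and for fermions if $1/2\leq q<2$.}
\item[(C)] {\it No admissible entropy exists for bosons if $q<1$, or for fermions if $q<1/2$ or $q>2$.}
\end{enumerate}

We begin with (A). By (iv) the equilibrium state is unique. Let $\hat\sigma_x$ be this state for one mode, and let $P(x)=\cS(\hat\sigma_x)-x\nu(x)$. For a state of $M$ modes with one-mode reductions $\hat\rho_k$, subadditivity gives
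\begin{equation}
\cS(\hat\rho)-\sum_kx_k\langle\hat n_k\rangle\leq\sum_k\left[\cS(\hat\rho_k)-x_k\langle\hat n_k\rangle\right]\leq\sum_kP(x_k).
\end{equation}
By (ii) equality holds for $\bigotimes_k\hat\sigma_{x_k}$, so the equilibrium state factorizes. Using $\hat\sigma_x$ and $\hat\sigma_y$ as trial states for each other, we find
\begin{equation}
-(y-x)\nu(x)\leq P(y)-P(x)\leq-(y-x)\nu(y).
\end{equation}
Since $\nu$ is continuous, $P'=-\nu=\psi'$. Hence $P=\psi+C_0$ and $\cS(\hat\sigma_x)=s_q(\nu(x))+C_0$ for a constant $C_0$. It remains to identify $\hat\sigma_x$, which is diagonal in $\hat n$, with probabilities $p_j$.

\subsection{Boson case}
We use an argument of Maxwell's type. Take two modes with the same value of $x$. By (i) and uniqueness, $\hat\sigma_x\otimes\hat\sigma_x$ is invariant under $U(2)$. This group acts irreducibly on each subspace of fixed particle number, so $p_jp_k$ depends only on $j+k$. From $p_j^2=p_0p_{2j}$ we get $p_0>0$, and then $p_{j+1}p_0=p_jp_1$ shows that the distribution is geometric. Its mean is $\nu(x)$, and therefore $p_j\propto r(x)^j$.

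\subsection{Fermion case}
Here the mean fixes the state, because $p_1=\nu(x)$ and $p_0=1-\nu(x)$. In both cases $\bigotimes_k\hat\sigma_{x_k}=\hat\rho_{\rm eq}$, which proves (A). Every $n\in I$ is a value of $\nu$, so (i) and (ii) also give
\begin{equation}
\cS(\hat\omega_\gamma)=\tr s_q(\gamma)+C_0M \label{value}
\end{equation}
for every $\gamma$ with spectrum in $I$.

\section{Entropy}\label{S}
In this Section we prove (B), using the following known results.
\begin{enumerate}
\item[(a)] The von Neumann entropy is strongly subadditive \cite{LR}, also for fermionic modes \cite{AM}. It satisfies $S(\hat\rho)\leq\tr s_1(\gamma)$, with equality for quasi-free states.
\item[(b)] A function that is analytic with non-negative imaginary part in the upper half plane, and extends continuously to real values on $I$, is operator monotone on $I$. This is part of Loewner's theorem \cite[Ch.~V]{B}.
\item[(c)] Let $h$ be continuous on $\bar I$, with $-h'$ operator monotone on $I$. Then the principal submatrices of a hermitian matrix $\gamma$ with spectrum in $\bar I$ satisfy $\tr h(\gamma_{123})+\tr h(\gamma_2)\leq\tr h(\gamma_{12})+\tr h(\gamma_{23})$. See \cite{AHP}, and \cite[Theorem 1]{FG} for a general interval.
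\end{enumerate}
We define
\begin{equation}
\cS_q(\hat\rho)=\frac{\kappa}{\eta}\,S(\Lambda\hat\rho)+\tr h(\gamma),\qquad h(n)=s_q(n)-\frac{\kappa}{\eta}\,s_1\Big(\eta n+\frac{1-\eta}{2}\Big), \label{Sq}
\end{equation}
where the constant $\kappa>0$ is to be determined. For bosons $\eta=1$ and $\Lambda$ is the identity. For fermions $0<\eta<1$ and $\Lambda$ is the channel of Section \ref{SF}. In both cases $\Lambda$ is linear and injective, and it changes $\gamma$ into $\gamma_\eta=\eta\gamma+(1-\eta)/2$. It commutes with one-particle unitaries, with reduction to a group of modes, and with the formation of product states. It follows that $\cS_q$ satisfies (i) and (ii), and that the first term of Eq.~(\ref{Sq}) satisfies (iii) and (iv).

To check (v) we write
\begin{equation}
\cS_q(\hat\rho)=\tr s_q(\gamma)-\frac{\kappa}{\eta}\left[\tr s_1(\gamma_\eta)-S(\Lambda\hat\rho)\right].
\end{equation}
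The bracket is the nonfreeness of $\Lambda\hat\rho$, and it is non-negative by (a). The concavity of $s_q$ then gives
\begin{equation}
\cS_q(\hat\rho)-\sum_kx_k\gamma_{kk}\leq\sum_k\left[s_q(\gamma_{kk})-x_k\gamma_{kk}\right]\leq\sum_k\psi(x_k). \label{chain}
\end{equation}
The state $\Lambda\hat\rho_{\rm eq}$ is a product of quasi-free one-mode states, so the bracket vanishes for $\hat\rho_{\rm eq}$ and both inequalities become equalities. This proves (v), with $C_0=0$.

It is now enough to show that $-h'$ is operator monotone. Indeed, $h$ is then concave, so $\tr h(\gamma)$ is concave in $\hat\rho$, and it is strongly subadditive by (c). We have $-h'=F-\kappa L$, where
\begin{equation}
F(z)=-\xi(z)=\frac{1-w^{q-1}}{q-1},\qquad w=z^{-1/q}\mp1,
\end{equation}
and, with $c=(1-\eta)/(2\eta)$,
\begin{equation}
\begin{array}{lll}
L(z)=\ln\dfrac{z}{1+z}, & E=(-1,0) & \mbox{for bosons},\\[3mm]
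L(z)=\ln\dfrac{z+c}{1+c-z}, & E=\mathbb{R}\setminus[-c,1+c]\quad & \mbox{for fermions}.
\end{array}
\end{equation}
All functions are continued from $I$ to the upper half plane. There $0<\im L<\pi$, and the boundary value of $\im L$ is $\pi$ on $E$ and zero outside $\bar E$. Suppose that $F$ is analytic there, is continuous up to $E$, and satisfies
\begin{equation}
\im F(z)\geq0\quad\mbox{for }\im z>0,\qquad\qquad \pi\kappa\leq\inf_{\lambda\in E}\im F(\lambda+i0). \label{cond}
\end{equation}
Then the harmonic function $\im(F-\kappa L)$ is bounded below. Its lower limit is non-negative at every boundary point, except possibly the end points of $E$ and infinity. Lindel\"of's form of the minimum principle allows finitely many exceptional points \cite[Ch.~I]{GaM}, and gives $\im(F-\kappa L)\geq0$. By (b), $-h'$ is operator monotone. Thus Eq.~(\ref{cond}), with some $\kappa>0$, implies that $\cS_q$ is admissible.

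To verify Eq.~(\ref{cond}) we put $w=|w|e^{-i\alpha}$, with $\alpha=0$ on $I$, so that
\begin{equation}
\im F=|w|^{q-1}\,\frac{\sin\left((q-1)\alpha\right)}{q-1}. \label{imF}
\end{equation}
On the negative axis, $z=-R^{-q}$, we have $w=Re^{-i\pi/q}\mp1$ and
\begin{equation}
\frac{\partial}{\partial R}\im F=|w|^{q-2}\sin\Big(\frac{\pi}{q}+(q-2)\alpha\Big). \label{dR}
\end{equation}

\subsection{Boson case}\label{SB}
Let $q>1$. For $\im z>0$ the point $z^{-1/q}$ lies in the sector $-\pi/q<\arg<0$, and so does $w=z^{-1/q}+1$. Therefore $0<\alpha<\pi/q$, and $\im F>0$ by Eq.~(\ref{imF}).

The set $E$ corresponds to $R>1$. The angle in Eq.~(\ref{dR}) lies between $\pi/q$ and $\pi(q-1)/q$, so $\im F$ increases with $R$. Its infimum on $E$ is the value at $R=1$, where $|w|=2\cos(\pi/2q)$ and $\alpha=\pi/2q$. This leads to the admissible entropy
\begin{equation}
\cS_q(\hat\rho)=\tr s_q(\gamma)-\kappa\left[\tr s_1(\gamma)-S(\hat\rho)\right],\qquad \kappa=\frac{\left(2\cos\frac{\pi}{2q}\right)^q}{2\pi(q-1)}. \label{SBq}
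\end{equation}

For $q\to1$ we get $\kappa\to1/2$. The limit of Eq.~(\ref{SBq}) is then the mean of $S(\hat\rho)$ and $\tr s_1(\gamma)$, which has the Bose--Einstein equilibrium states. If only ordinary subadditivity is required, one can recover $S$ itself. With $f=n^{1/q}$, the inequalities $1+f^q\geq2^{1-q}(1+f)^q$ and $(1+f)^2\geq4f$ give
\begin{equation}
\frac{s_q''(n)}{s_1''(n)}=\frac{(1+f^q)(1+f)^{q-2}}{q\,f^{q-1}}\geq\frac{2^{q-1}}{q}.
\end{equation}
Thus $h$ is still concave for $\kappa=2^{q-1}/q$, and $\tr h(\gamma)$ is concave and subadditive. With this choice $\cS_q$ is subadditive, satisfies (i), (ii), (iv) and (v), and tends to $S(\hat\rho)$ as $q\to1$.

\subsection{Fermion case}\label{SF}
The choice $\eta=1$ is not available here. For $q\neq1$, $|s_q''|$ is much smaller than $|s_1''|$ near one end of $I$, so $s_q-\kappa s_1$ is not concave for any $\kappa>0$. We therefore add some noise to the state before taking its von Neumann entropy.

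Let $\chi_1,\dots,\chi_{2M}$ be the Majorana operators $\phi_k+\phi_k^\dagger$ and $i(\phi_k^\dagger-\phi_k)$, and define
\begin{equation}
\Lambda=\Lambda_1\cdots\Lambda_{2M},\qquad\Lambda_j\hat\rho=(1-p)\hat\rho+p\,\chi_j\hat\rho\chi_j,\qquad p=\frac{1-\sqrt\eta}{2}. \label{Lambda}
\end{equation}
A state is a linear combination of products of an even number of distinct $\chi_j$. Conjugation by $\chi_j$ reverses the sign of such a product if it contains $\chi_j$, and leaves it unchanged otherwise. Hence $\Lambda$ multiplies a product of $2l$ factors by $\eta^l$. On even operators this is the fermionic Ornstein--Uhlenbeck semigroup \cite{CL}.

The properties used above follow from this description. The map is injective, and it multiplies $\gamma-1/2$ by $\eta$. It commutes with one-particle unitaries, because they rotate the $\chi_j$ and preserve the span of the products of each degree; in particular $\Lambda\hat\rho$ commutes with $\hat N$. It commutes with reduction, which up to normalization deletes the products that involve discarded modes. It respects product states, because degrees add.

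Now let $\im z>0$, so that $z^{-1/q}$ lies in the sector $-\pi/q<\arg<0$. If $1<q\leq2$, then $w=z^{-1/q}-1$ lies in the lower half plane and $0<\alpha<\pi$. If $1/2\leq q<1$, the complement of the sector is a convex cone containing $1$. If $w$ belonged to this cone, so would $w+1=z^{-1/q}$. Hence $w$ lies in the sector and $0<\alpha<\pi/q$. In both cases $w\neq0$ and $0<|q-1|\alpha<\pi$, so $F$ is analytic and $\im F>0$.

For $|z|\to\infty$ we have $|w|\to1$ and $\alpha\to\pi$, giving
\begin{equation}
\im F\to\frac{\sin\pi(q-1)}{q-1}, \label{inf}
\end{equation}
which is positive for $1/2\leq q<2$. Since $c\to\infty$ as $\eta\to0$, the constant
\begin{equation}
\kappa(q,\eta)=\frac1\pi\inf_{\lambda\in E}\im F(\lambda+i0)
\end{equation}
is positive for small $\eta$. With $\kappa=\kappa(q,\eta)$, Eq.~(\ref{cond}) holds, and the proof of (B) is complete.

In the range $1<q<2$ used in the applications, every $\eta\in(0,1)$ is allowed and $\kappa$ is explicit. On the negative axis $\pi/q<\alpha<\pi$, so the angle in Eq.~(\ref{dR}) lies between $\pi(q-1)^2/q$ and $\pi(q-1)/q$. There $\im F$ increases with $R$ and exceeds the limit (\ref{inf}). For $\lambda>1$ we have $\alpha=\pi$ and $|w|=1-\lambda^{-1/q}$. The infimum is therefore at $\lambda=1+c$, leading to
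\begin{equation}
\kappa(q,\eta)=\frac{\sin\pi(q-1)}{\pi(q-1)}\left[1-\Big(\frac{2\eta}{1+\eta}\Big)^{1/q}\right]^{q-1}.
\end{equation}

Finally we take the limit $q\to1$. Each $\Lambda_j$ is a mixture of two unitary maps, so $0\leq S(\Lambda\hat\rho)-S(\hat\rho)\leq2Ms_1(p)$. Then Eq.~(\ref{Sq}) gives, for all $M$ and all states,
\begin{equation}
|\cS_q(\hat\rho)-S(\hat\rho)|\leq M\delta,\qquad\delta=\Big|\frac\kappa\eta-1\Big|\ln2+2s_1(p)+\max_{[0,1]}|h|. \label{delta}
\end{equation}
Fix $\eta$ and let $q\to1$. Uniformly on $E$, $w$ tends to $1/\lambda-1$, which stays in a compact subset of $(-\infty,0)$. Thus $\im F\to\pi$ uniformly on $E$ and $\kappa(q,\eta)\to1$. Also $s_q\to s_1$ uniformly on $[0,1]$. The resulting limit of $\delta$ tends to zero as $\eta\to1$. We can therefore let $\eta$ tend to $1$ slowly with $q$ in such a way that $\delta\to0$. The fermionic entropy per mode then converges to the von Neumann one, uniformly in the state and in the size of the system.

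\section{Range of the parameter $q$}\label{R}
We now prove (C). Petz conjectured that the hypothesis in (c) is also necessary, and the analogous statement for relative entropies was proved in \cite{LS}. We need only an elementary condition involving three modes. It is a $2\times2$ form of the strong operator convexity of divided differences studied in \cite{BU}.

Let $\cS$ be admissible. Take $t\in I$, a hermitian matrix $B$ on the modes 2 and 3 with spectrum in $I$, and a vector $v=(v_2,v_3)^T$. For small $\varepsilon$ consider the quasi-free state with
\begin{equation}
\gamma=\begin{pmatrix}t&\varepsilon v^\dagger\\ \varepsilon v&B\end{pmatrix}.
\end{equation}
Its reductions are the quasi-free states of the principal submatrices of $\gamma$, so their entropies are given by Eq.~(\ref{value}). The constant $C_0$ cancels in (iii). Define the positive function
\begin{equation}
g(b)=\frac{\xi(t)-\xi(b)}{b-t},\qquad g(t)=-\xi'(t).
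\end{equation}
Second order perturbation theory gives
\begin{eqnarray}
\tr s_q(\gamma_{123})-\tr s_q(\gamma_{23})&=&s_q(t)-\varepsilon^2\,v^\dagger g(B)v+O(\varepsilon^3),\\
\tr s_q(\gamma_{12})-\tr s_q(\gamma_2)&=&s_q(t)-\varepsilon^2|v_2|^2g(B_{22})+O(\varepsilon^3).
\end{eqnarray}
These expansions also hold for degenerate eigenvalues, as one sees from the Cauchy integral for $s_q(\gamma)$. By (iii) the first difference does not exceed the second, so that
\begin{equation}
v^\dagger g(B)v\geq|v_2|^2g(B_{22}).
\end{equation}
Choose $v=g(B)^{-1}(1,0)^T$. Both $v^\dagger g(B)v$ and $v_2$ are then equal to $[g(B)^{-1}]_{22}>0$, and we obtain
\begin{equation}
[g(B)^{-1}]_{22}\leq\frac{1}{g(B_{22})}.
\end{equation}
Let $B$ have eigenvalues $b$ and $b'$, with weights $\tau$ and $1-\tau$ on mode 2. The last inequality reads $\tau/g(b)+(1-\tau)/g(b')\leq1/g(\tau b+(1-\tau)b')$. Hence, for every $t$, the function $1/g$ is positive and concave on $I$.

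For bosons this implies $1/g(t)\leq t/g(1)$ when $t>1$, and therefore
\begin{equation}
-t^2\xi'(t)\geq\xi(1)-\xi(t).
\end{equation}
The right hand side is positive and increasing. By Eq.~(\ref{xi}) the left hand side behaves as $t^{1-1/q}/q$ for large $t$, and tends to zero if $q<1$. These values are therefore excluded.

For fermions, $1/2$ is the midpoint of $t$ and $1-t$, so $1/g(t)\leq2/g(1/2)$. Since $|t-1/2|\leq1/2$, this gives
\begin{equation}
-\xi'(t)\geq|\xi(t)-\xi(1/2)|. \label{nec}
\end{equation}
The right hand side stays away from zero at both ends of $I$. By Eq.~(\ref{xi}) the left hand side tends to zero as $t\to0$ if $q<1/2$, and as $t\to1$ if $q>2$. This completes the proof of (C).

For fermions with $q=2$ we still have $\im F\geq0$, so $\tr s_2(\gamma)$ has all the required properties except that its concavity is not strict. We have not decided whether an admissible entropy exists at this point.

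The symmetry in (i) cannot be enlarged to all unitaries that commute with $\hat N$, by an argument similar to that of \cite{Le}. Take four modes with positive $x_k$ and $x_1+x_2=x_3+x_4$. The unitary that exchanges $|1,1,0,0\rangle$ and $|0,0,1,1\rangle$ commutes with $\hat H$ and $\hat N$, so it would fix the unique equilibrium state. Then $r(x_1)r(x_2)=r(x_3)r(x_4)$, and $\ln r$ would be affine for $x>0$ wherever $r>0$. But $r$ decays as a power for $q>1$, and tends to zero at a finite $x$ for $q<1$.

The same arguments apply to the original Fermi distribution $1/(\rho+1)$ of \cite{BDG}. In that case $w=1/z-1$ and $0<\alpha<\pi$, so Eqs.~(\ref{imF}) and (\ref{inf}) give an admissible entropy for $0<q<2$. Now $-\xi'(t)=t^{-q}(1-t)^{q-2}$, and Eq.~(\ref{nec}) excludes $q>2$.

\section{Second law and interactions}\label{I}
Every admissible entropy obeys a Clausius inequality. Let a system $A$ in any state be coupled to an initially independent bath $B$ in the state (\ref{eq}). Let the two evolve under any time dependent quadratic hamiltonian that conserves particle number. Conditions (i)--(iii) give $\Delta\cS_A+\Delta\cS_B\geq0$. Since the bath starts at its maximum, $\Delta\cS_B\leq-\beta Q$, where $Q=-\Delta\langle\hat H_B-\mu\hat N_B\rangle$ is the heat that it supplies. Hence
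\begin{equation}
\Delta\cS_A\geq\beta Q.
\end{equation}

Because $\cS_q$ is defined for all states, it also applies to interacting systems. Consider fermions with $1/2\leq q<2$, and for any hamiltonian that commutes with $\hat N$ define
\begin{equation}
\Psi(\hat H)=\max_{\hat\rho}\left[\cS_q(\hat\rho)-\beta\langle\hat H-\mu\hat N\rangle\right].
\end{equation}
The set of states is compact, and $\cS_q$ is continuous and strictly concave. Thus there is exactly one maximizer $\hat\rho_H$, and it depends continuously on $\hat H$. For a number conserving perturbation $\hat W$, using $\hat\rho_H$ and $\hat\rho_{H+uW}$ as trial states for each other gives
\begin{equation}
-\beta u\Tr\hat\rho_H\hat W\leq\Psi(\hat H+u\hat W)-\Psi(\hat H)\leq-\beta u\Tr\hat\rho_{H+uW}\hat W. \label{lip}
\end{equation}
It follows that
\begin{equation}
\frac{d}{du}\Psi(\hat H+u\hat W)\Big|_{u=0}=-\beta\Tr\hat\rho_H\hat W. \label{first}
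\end{equation}
The choices $\hat W=\hat N$ and $\hat W=\hat H-\mu\hat N$ lead to the thermodynamic relations
\begin{equation}
\frac{\partial\Psi}{\partial\mu}=\beta\langle\hat N\rangle,\qquad\frac{\partial\Psi}{\partial\beta}=-\langle\hat H-\mu\hat N\rangle,\qquad\cS_q=\Psi-\beta\frac{\partial\Psi}{\partial\beta}.
\end{equation}
For a free hamiltonian $\Psi=\sum_k\psi(x_k)$, by Eq.~(\ref{chain}). In that case Eq.~(\ref{first}) shows that the first order correction from a two-body interaction is the Hartree--Fock expression with the occupation numbers (\ref{nu}). It does not depend on $\kappa$ or $\eta$.

Now consider fermions on $\mathbb{Z}^d$ with a translation invariant, number conserving hamiltonian of finite range, and let $\Psi_\ell$ refer to a cube of side $\ell$. The standard tiling argument \cite{Ru} applies. By (ii) and (iii), $\Psi$ is additive over uncoupled regions. By Eq.~(\ref{lip}), a perturbation $\hat W$ changes it by at most $\beta\|\hat W\|$.

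Fill a cube of side $\ell'>\ell$ with cubes of side $\ell$, and remove every term of the hamiltonian that is not contained in one of them. The total norm of the removed terms and the number of uncovered sites are both at most a constant times $\ell'^{\,d}(1/\ell+\ell/\ell')$. Since $\Psi_\ell/\ell^d$ is bounded, we get
\begin{equation}
\left|\frac{\Psi_{\ell'}}{\ell'^{\,d}}-\frac{\Psi_\ell}{\ell^d}\right|\leq C\left(\frac1\ell+\frac{\ell}{\ell'}\right),
\end{equation}
with $C$ independent of $\ell$ and $\ell'$. Letting first $\ell'\to\infty$ and then $\ell\to\infty$ shows that the pressure $\lim\Psi_\ell/(\beta\ell^d)$ exists.

Lastly, Eq.~(\ref{delta}) and the Gibbs variational principle give
\begin{equation}
\left|\Psi(\hat H)-\ln\Tr e^{-\beta(\hat H-\mu\hat N)}\right|\leq M\delta.
\end{equation}
With $\eta$ chosen as in Section \ref{SF}, the standard pressure is therefore recovered as $q\to1$, uniformly in the volume and in the interaction.

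\section{Conclusions}\label{C}
We have derived the consistent non-extensive distributions of Refs.~\cite{CMP,CW,MMD} from an entropy of the many-body state. A single variational principle, with the temperature independent free hamiltonian and linear averages, gives the occupation numbers, the entropy, the pressure and the density matrix of \cite{U}. That density matrix is the only one compatible with conditions (i)--(v). These conditions can be met for $q\geq1$ in the boson case and $1/2\leq q<2$ in the fermion case, and for no other $q$ except possibly the fermionic value $q=2$.

Besides that value, two questions remain open. The conditions fix the entropy of quasi-free states but not of all states, so results for interacting systems beyond first order may depend on $\kappa$ and $\eta$, and a further physical principle would be needed to select them. For bosons we obtained one entropy that is strongly subadditive and another that tends to the von Neumann entropy as $q\to1$, and we do not know whether a single one can have both properties.

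\end{document}
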